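\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\car}{\mathbf 1}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bA}{\mathbf A}
\newcommand{\bG}{\mathbf G}
\newcommand{\hg}{\hat{\mathbf g}}
\newcommand{\hG}{\hat{\mathbf G}}
\newcommand{\sA}{\mathsf A}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\KR}{\operatorname{dist}_{\mathrm{KR}}}

\begin{document}
\title{Donsker's theorem for local times in Wasserstein-1 distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

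\begin{abstract}
We couple the simple random walk with a Brownian motion so that, during $n$
steps and after a change of time of size $\sqrt n$ up to logarithms, the
positions and the local times at all integer levels differ in mean by a power
of $\ln n$. The error of the known couplings is of order $n^{1/4}$. The local
time of the walk has to be counted on the edges. The proof rotates the Gaussian
noise scale by scale, and rests on a matrix estimate for the covariance of the
local times at each scale. As an application, we obtain the optimal rate, up to
logarithms, for the walk and its local times in the Wasserstein-1 distance
associated with the Skorokhod metric.
\end{abstract}
\maketitle

\section{Motivations}

The Wasserstein-1, or Kantorovich--Rubinstein, distance between two random
elements of a separable metric space is
\[
 \KR(X,Y)=\sup_{f\ 1\text{-Lipschitz}}\ \E f(X)-\E f(Y).
\]
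It is also the least mean distance that a coupling can achieve. A rate for this
distance in Donsker's theorem passes to every Lipschitz functional of the path.
Coutin and Decreusefond \cite{CD} obtained such a rate by Stein's method, namely
$n^{-1/6}\ln n$ for the uniform norm and steps with a third moment. They applied
it to the local time at $0$, which has the law of the Lipschitz functional
$t\mapsto\sup_{s\le t}(-B_s)$. For the simple random walk, the theorem of
Koml\'os, Major and Tusn\'ady \cite{KMT} improves both rates to $n^{-1/2}\ln n$.

This argument is confined to one level. The field $L(x,t)$ of the local times of
$B$, normalized as occupation densities, is not a continuous function of the
path. At time $n$, moving the path by one unit changes it by about $n^{1/4}$.
Thus a close coupling of the paths does not give a close coupling of the local
times. For a simple random walk $S$ and $x\in\ZZ$, let
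\[
 V(x,k)=\#\{i<k:S_i=x\},\qquad
 U(x,k)=\#\bigl\{i<k:\{S_i,S_{i+1}\}=\{x,x+1\}\bigr\}
\]
be the numbers of visits and of crossings. R\'ev\'esz \cite{Re} coupled $V$ and
$L$ with an error $n^{1/4+\varepsilon}$. Borodin \cite{Bo}, Cs\"org\H o and
Horv\'ath \cite{CH}, and Bass and Khoshnevisan \cite{BK} refined this bound and
treated other walks. The exponent $1/4$ remained, and for $V$ there is a reason.
The sum over $x$ of the squared increments of $V(\cdot,n)$ is equivalent to
$2n$, whereas for $L(\cdot,n)$ it is equivalent to $4n$, and each sum has about
$\sqrt n$ terms.

For $U$, this sum is equivalent to $4n$ and the obstruction disappears. Still, we
know of no coupling of the whole field with an exponent smaller than $1/4$, with
or without a change of time. Consider the Skorokhod embedding
$S_k=B_{\tau_k}$, which Knight \cite{Kn} used to study local times. One has
\begin{equation}\label{eq:hold}
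 L(x,\tau_k)=\sum_{i<k}\car_{\{S_i=x\}}\,e_i,\qquad x\in\ZZ,
\end{equation}
where the $e_i$ are independent exponential variables of mean $1$, independent
of $S$. So the error is of order $n^{1/4}$ even in the clock of the embedding;
see \cite{Kh} for exact rates of this kind.

Our goal is to replace $n^{1/4}$ by a power of $\ln n$. We show in
Theorem~\ref{thm:main} that, for a suitable coupling,
\[
 \E\max_{k\le n}\Bigl(|S_k-B_{\lambda_k}|
 +\max_{x\in\ZZ}|U(x,k)-L(x,\lambda_k)|\Bigr)\le C(\ln n)^C ,
\]
where the change of time $\lambda$ is, up to logarithms, as close to the
identity as that of the Skorokhod embedding. This is a theorem of
Koml\'os--Major--Tusn\'ady type for all the local times at once. It has two
limitations. It concerns the simple walk only. Moreover, we do not remove the
change of time, so that at a fixed deterministic time we do not improve the
classical bounds.

The starting point is the following observation. Up to a bounded term, $V(x,k)$
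is the average of $U(x,k)$ and $U(x-1,k)$. By \eqref{eq:hold}, one goes from $U$
to $L$ by taking this average and adding an independent noise of variance
$V(x,k)$. What the average removes is
\[
 \tfrac12\bigl(U(x,k)-U(x-1,k)\bigr),
\]
which is, up to a bounded term, a martingale with bracket $V(x,k)$. The two
variances agree. We must therefore replace this martingale by an independent
noise while nearly preserving the law of the whole field. For a Gaussian field,
a rotation would do. Here the field determines the path, and any rotation of the
large scales displaces the path and destroys the small scales.

We reveal the path from the large scales to the small ones. At each scale, we
rotate the fresh noise so as to repair the effect of the earlier rotations. The
main technical results are Lemma~\ref{lem:dom}, which shows that these rotations
hardly move the path, and Lemma~\ref{lem:stab}, which shows that the covariances
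to be matched are much closer than their individual fluctuations suggest. The
matching of two martingales through the square roots of their covariances comes
from Eldan, Mikulincer and Zhai \cite{EMZ}. We also borrow the idea of a finite
range decomposition \cite{BGM} and the trace exponential method \cite{Tr,BGaM}.

Section~\ref{sec:prel} describes the decomposition of the Brownian motion and
the matrix inequalities. Section~\ref{sec:main} splits the error into three terms
and states the results. Section~\ref{sec:proofs} contains the proofs.

\section{Preliminaries}\label{sec:prel}

Throughout, $N=2^J$ is large and $K$ is the power of two in $[\ln^2N,2\ln^2N)$.
The letter $C$ denotes an absolute constant and $\Lambda$ a quantity
$(\ln N)^C$; both may change from line to line. An event is \emph{overwhelming}
if its complement has probability $O(N^{-p})$ for every $p$. A quantity is
\emph{negligible} if, for every $p$, it is at most $N^{-p}$ on an overwhelming
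event. We write $a\lesssim b$ if $a\le\Lambda b$ on an overwhelming event, up to
a negligible term. Symmetric matrices are ordered as quadratic forms, and a
scalar stands for a multiple of the identity.

All the variables that we estimate have second moments bounded by a power of
$N$. Hence a relation $a\lesssim b$ with $b\ge0$ passes to conditional
expectations. If it holds uniformly in a parameter, it can be imposed for $N^C$
values at once, and it can be integrated over this parameter by Fubini's
theorem.

\subsection{The embedded walk}
Let $Z$ be a Brownian motion on $[0,N]$ whose initial value is independent of its
increments and has law $\mathcal N(0,N)$. The successive distinct integers that
it visits form a simple random walk, whose steps are independent of their
durations. For an integer $t\in[K,N)$, let $\phi_t(x)$ be the number of steps
between $x$ and $x+1$ completed during $(t,t+1]$. We set $\phi_t=0$ if $Z$ misses
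$\ZZ$ during $[t-K,t]$, or if more than $K$ steps are completed during
$(t,t+1]$. On an overwhelming event, neither case occurs. Thus $\phi_t$ is
bounded by $K$ and depends only on $Z$ restricted to $[t-K,t+1]$. Put
\[
 \Phi(x,t)=\sum_{K\le t'<t}\phi_{t'}(x).
\]
Note that $\Phi(x-1,t)$ is the functional $\Phi(x,t)$ evaluated at $Z+1$.

With the same conventions, $\cV(x,t)$ is the number of steps leaving $x$, and
$\bar D(x,t)$ is the number of these steps that go up minus the number that go
down. The increments over a time interval $I$ are denoted by $\cV(x,I)$ and
$\bar D(x,I)$. If the counted steps lead from $y$ to $y'$, then on an
overwhelming event
\begin{equation}\label{eq:alg}
\begin{aligned}
 \Phi(x,t)+\Phi(x-1,t)&=2\cV(x,t)+\car_{\{y'=x\}}-\car_{\{y=x\}},\\
 \Phi(x,t)-\Phi(x-1,t)&=2\bar D(x,t)+\sgn(y-x)-\sgn(y'-x).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:walk}
The following bounds are uniform over intervals $I$ with $|I|\ge1$, integers
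$x,y$, and $r,h\ge1$. The oscillation of $Z$ on $I$ and $\cV(x,I)$ are
$\lesssim|I|^{1/2}$. If $|x-y|\le r$, then
\begin{equation}\label{eq:holder}
 |\cV(x,I)-\cV(y,I)|\lesssim (r\,\cV(x,I))^{1/2}+r .
\end{equation}
The number $n_h(x,I)$ of dyadic intervals of length $h^2$ that meet $I$, and
during which $Z$ comes within $\Lambda h$ of $x$, satisfies
\begin{equation}\label{eq:count}
 n_h(x,I)\lesssim 1+\cV(x,I)/h .
\end{equation}
\end{lemma}
\begin{proof}
The first two bounds follow from the classical Gaussian tails and a union bound.
By \eqref{eq:alg}, the difference in \eqref{eq:holder} is, up to $O(r)$, a sum of
the $\bar D(z,I)$, for $z$ between $x$ and $y$, with bounded weights. This is the
increment of a martingale with bounded jumps. Its bracket is at most $Cr\cV^*$,
where $\cV^*=\max_{|z-x|\le r}\cV(z,I)$. The exponential inequality gives
\eqref{eq:holder} with $\cV^*$ on the right. Choosing for $y$ the maximizing site
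gives $\cV^*\lesssim\cV(x,I)+r$, and \eqref{eq:holder} follows.

Each step lasts $\lesssim1$. So the time spent during $I$ within $r$ of $x$ is
$\lesssim r(\cV(x,I)+r)$. Take $r=\Lambda h$ to get \eqref{eq:count}.
\end{proof}

\subsection{A decomposition of the Brownian motion}
A \emph{knot noise} of variance $\sigma^2$ on a grid is the affine interpolation
of independent $\mathcal N(0,\sigma^2)$ variables placed at its knots. A random
path \emph{contains} a knot noise if it is the sum of this noise and of an
independent path.

For $T=2^j$, $j\in\ZZ$, let $\zeta_j$ be the sum of independent Brownian bridges
on the intervals of $T\ZZ$ and of an independent knot noise of variance $T/15$ on
$T\ZZ$. Expanding the squares shows that
\begin{multline*}
 \frac1{15}\sum_{m\text{ even}}\Bigl(v_m+\frac{v_{m-1}+v_{m+1}}2\Bigr)^2
 +\frac14\sum_{m\text{ odd}}v_m^2
 =\frac1{30}\sum_m v_m^2+\frac1{60}\sum_m v_m^2\\
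 +\frac1{60}\sum_{m\text{ even}}(v_m+2v_{m-1}+2v_{m+1})^2
 +\frac1{20}\sum_{m\text{ even}}(v_{m+1}-v_{m-1})^2 .
\end{multline*}
The left side is the variance of $T^{-1/2}\sum_m v_m\zeta_j(mT/2)$. Hence
$\zeta_j$ has the law of $\zeta_{j-1}+\sum_i g_i\psi_i$, where the $g_i$ are
independent standard Gaussian variables, independent of $\zeta_{j-1}$. In terms
of the hat functions $\Delta_m$ of the grid $\frac T2\ZZ$, the $\psi_i$ are
\[
 \sqrt{T/60}\,\Delta_m,\qquad
 \sqrt{T/60}\,(\Delta_m+2\Delta_{m-1}+2\Delta_{m+1}),\qquad
 \sqrt{T/20}\,(\Delta_{m+1}-\Delta_{m-1}),
\]
with $m\in\ZZ$ in the first family and $m$ even in the other two. We call them
the functions of level $j$, and we keep those which do not vanish on $[0,N]$. Let
$t_i\in[0,N)$ be the integer part of the left end of the support of $\psi_i$ in
$[0,N]$.

Let $X_0$ be affine on $[0,N]$, with centered Gaussian end values of covariance
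$\frac N{15}\left(\begin{smallmatrix}14&15\\15&29\end{smallmatrix}\right)$. If
$\zeta_J$ is independent of $X_0$, then $X_0+\zeta_J$ has the law of $Z$. We now
reveal the levels $J,J-1,\dots,-40J$ in this order, using an auxiliary time
$s\in[0,s_*]$, $s_*=41J+1$. For $s=J-j+u$ with $0\le u<1$, we set
\[
 \dif X_s=\sum_{i\text{ of level }j}\psi_i\dif\beta_i(s),
\]
where the $\beta_i$ are independent Brownian motions. We realize $Z$ as
$X_{s_*}+\zeta_{-40J-1}$, with independent summands. Let $(\cF_s)$ be the
filtration of this construction and $\E_s$ the conditional expectation given
$\cF_s$.

The letters $j,u,T$ always refer to the current value of $s$, and sums over $i$
run over the current level. We put $h=\max(T,K)^{1/2}$ and call \emph{cells} the
dyadic intervals of length $h^2$. We write $i\in c$ when $t_i$ is in the cell
$c$. The construction has two properties.
\begin{itemize}
\item[(P1)] The path $X_s$ is affine between the knots of $\frac T2\ZZ$. The
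remainder $Z-X_s$ is independent of $\cF_s$, is $\lesssim T^{1/2}$, and contains
a knot noise of variance $T/30$ on this grid.
\item[(P2)] Let $s'<s$, $T'=T(s')$ and $\rho=\min(1,s-s')$. Then $X_s-X_{s'}$
contains a knot noise of variance at least $\rho T'/C$, on $\frac{T'}2\ZZ$ or on
$\frac{T'}4\ZZ$. It comes from the first family of functions.
\end{itemize}

\begin{lemma}\label{lem:smooth}
Let $\zeta$ contain a knot noise of variance $\sigma^2$ on a grid of mesh $T/2$
or $T/4$. Let $F$ be a bounded functional with values in a Euclidean space, and
let $f(z)=\E F(z+\zeta)$. Then
\begin{equation}\label{eq:bessel}
 \sum_i\|\nabla f(z)[\psi_i]\|^2\le CT\sigma^{-2}\,\E\|F(z+\zeta)\|^2 .
\end{equation}
Suppose also that $\sigma\ge1/C$ and that $F$ depends on an interval of length
$CT$. If $k\le3$ and $\eta,\eta_1,\dots,\eta_k$ are affine between the knots and
bounded by $2$, then
\begin{equation}\label{eq:cm}
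 \|\nabla^kf(z+\eta)[\eta_1,\dots,\eta_k]\|^2\le C\sigma^{-2k}\,\E\|F(z+\zeta)\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\sigma\gamma_m$ be the values of the knot noise. The derivative of $f$ in
the direction of the $m$-th hat function is $\sigma^{-1}\E[F(z+\zeta)\gamma_m]$,
so \eqref{eq:bessel} is Bessel's inequality. In the second case only $C$ knots
matter, and
\[
 f(z+\eta)=\E\bigl[F(z+\zeta)
 \exp\bigl(\langle\eta,\gamma\rangle/\sigma-|\eta|^2/2\sigma^2\bigr)\bigr].
\]
Differentiate in $\eta$ and use the Cauchy--Schwarz inequality.
\end{proof}

The next lemma shows that the last remainder is harmless.

\begin{lemma}\label{lem:last}
We have $\sum_x\E\max_t|\Phi(x,t)-\E_{s_*}\Phi(x,t)|^2\le C$.
\end{lemma}
\begin{proof}
Let $Z^\circ$ be a conditionally independent copy of $Z$ given $\cF_{s_*}$. It
suffices to show that the $\phi_t$ agree for $Z$ and $Z^\circ$ with probability
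$1-O(N^{-3})$. On an overwhelming event,
$\|Z-Z^\circ\|_\infty\le\varepsilon:=N^{-19}$.

Consider the successive times at which $Z$ comes within $\varepsilon$ of an
integer other than the one last approached. Their mean number is $O(N)$. With
conditional probability $1-O(\varepsilon^{1/2})$, in the following time window of
length $\varepsilon$, the path reaches distance $\varepsilon$ on both sides of
this integer and stays within $\varepsilon^{1/3}$ of it. If this always happens,
the two embedded walks make the same steps in the same windows. Finally, the
probability that $Z$ is within $\varepsilon^{1/3}$ of $\ZZ$ at some integer time
is $O(N\varepsilon^{1/3})$. Outside this event, no window contains an integer
time.
\end{proof}

\subsection{Matrix inequalities}
All matrices have size at most $N^C$.

\begin{lemma}\label{lem:matrix}
\textup{(a)} Let $(Y_c)$ be at most $N^C$ nonnegative matrices which split into
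$C$ families of independent matrices. If $\|Y_c\|\lesssim R$ for a deterministic
$R$, then
\[
 \sum Y_c\lesssim\sum\E Y_c+R,\qquad \sum\E Y_c\lesssim\sum Y_c+R .
\]
The same holds conditionally on a $\sigma$-field.

\textup{(b)} Let $\dif M=\sum_k\Gamma_k\dif b_k$, with independent Brownian
motions $b_k$ and bounded adapted symmetric $\Gamma_k$, and let
$[M]=\int\sum_k\Gamma_k^2\dif s$. For fixed $s$ and $\theta>0$, on an overwhelming
event,
\[
 \pm(M_s-M_0)\le\theta[M]_s+\theta^{-1}\ln^2N .
\]
\end{lemma}
\begin{proof}
(a) After truncation and scaling, we may assume that the $Y_c$ are independent
and that $0\le Y_c\le1$. For a fixed symmetric $H$, Lieb's theorem gives
$\E\tr e^{H+Y}\le\tr\exp(H+\ln\E e^Y)$; see \cite[Corollary~3.3]{Tr}. Moreover,
$\ln\E e^{Y_c}\le2\E Y_c$ and $\ln\E e^{-Y_c}\le-\frac12\E Y_c$. Hence the traces
of $\exp\sum(Y_c-2\E Y_c)$ and of $\exp\sum(\frac12\E Y_c-Y_c)$ have mean at most
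$N^C$. Apply Markov's inequality.

(b) We have $\tr(e^{aH}\Gamma e^{(1-a)H}\Gamma)\le\tr(e^H\Gamma^2)$ for
$0\le a\le1$. By It\^o's formula,
$\tr\exp(\pm\theta(M-M_0)-\theta^2[M]/2)$ is then a supermartingale. Apply
Markov's inequality again.
\end{proof}

\begin{lemma}\label{lem:sqrt}
Let $Q,Q'$ be symmetric, with spectra in $[\mu^2,N^C]$, where $\mu\ge1$.

\textup{(a)} If $\pm(Q'-Q)\le\alpha Q$ and $\alpha\le1/2$, then
$\|Q'^{-1/2}Q^{1/2}-1\|\le C\alpha\ln N$.

\textup{(b)} If $\varepsilon\le\mu/10$ and
$\pm(Q'-Q)\le\varepsilon\nu^{-1}(Q+Q'+\nu^2)$ for all $\nu\ge\mu$, then
$\|Q'^{1/2}-Q^{1/2}\|\le C\varepsilon\ln N$.
\end{lemma}
\begin{proof}
Let $R_t=(Q'+t^2)^{-1}(Q'-Q)(Q+t^2)^{-1}$. Then
\[
 Q^{-1/2}-Q'^{-1/2}=\frac2\pi\int_0^\infty R_t\dif t,\qquad
 Q'^{1/2}-Q^{1/2}=\frac2\pi\int_0^\infty t^2R_t\dif t .
\]
In case (a), $\|R_tQ^{1/2}\|\le C\alpha\min(1,t^{-1},N^Ct^{-2})$. In case (b), the
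choice $\nu=\mu$ shows that $Q$ and $Q'$ are comparable. The choices
$\nu=\max(t,\mu)$ and $\nu=N^C$ then give
$\|t^2R_t\|\le C\varepsilon\min(1,t^{-1},N^Ct^{-2})$.
\end{proof}

\section{Donsker's theorem for local times}\label{sec:main}

Let $a_i(x;z)$ be the derivative, in the direction $\psi_i$, of the function
which maps $z$ to the mean of $\Phi(x,N)$ evaluated at $z+Z-X_s$. Thus
\[
 \dif\E_s\Phi(x,N)=\sum_ia_i(x;X_s)\dif\beta_i,\qquad a_i(x-1;z)=a_i(x;z+1).
\]
Let $(\tilde\beta_i)$ be a copy of $(\beta_i)$, independent of all the above. We
set
\[
 m_i(x)=\tfrac12\bigl(a_i(x;X_s)-a_i(x-1;X_s)\bigr),\qquad
 \tilde D(x,t)=\int_0^{s_*}\sum_{i:\,t_i<t}m_i(x)\dif\tilde\beta_i .
\]
The field $\tilde D$ is a decoupled version of $\frac12(\Phi(x,t)-\Phi(x-1,t))$.

Given $Z$, attach independent exponential variables of mean $1$ to the steps of
its embedded walk. Let $\cL(x,t)$ be their sum over the steps counted by
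$\cV(x,t)$. By \eqref{eq:hold}, $\cL$ is an increment of the local time of a
Brownian motion with the same embedded walk. We want to compare it with the
crossing numbers $\Phi'$ of another copy $Z'$ of $Z$. With independent Brownian
motions $(W_x)_{x\in\ZZ}$, independent of $Z$, we write
\[
 \Phi'-\cL=A_1+A_2+A_3,
\]
where
\begin{align*}
 A_1(x,t)&=\Phi'(x,t)-\cV(x,t)-\tilde D(x,t),\\
 A_2(x,t)&=\tilde D(x,t)-W_x(\cV(x,t)),\\
 A_3(x,t)&=W_x(\cV(x,t))-\bigl(\cL(x,t)-\cV(x,t)\bigr).
\end{align*}
For such fields, $\|\cdot\|_\infty$ is the maximum over the integers $|x|\le N$
and $0\le t<N$. The third term is handled by the classical strong approximation.

\begin{theorem}[\cite{KMT}]\label{thm:kmt}
Independent exponential variables $e_i$ of mean $1$ can be coupled with a
Brownian motion $W$ so that, for all $l\ge1$ and $y\ge0$,
\[
 \PP\Bigl(\max_{k\le l}\Bigl|\sum_{i\le k}(e_i-1)-W(k)\Bigr|>C\ln l+y\Bigr)
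 \le Ce^{-y/C}.
\]
\end{theorem}

Applied independently at each site, it gives $\E\|A_3\|_\infty\le\Lambda$. The
first term compares two copies of $Z$, and contains the main difficulty.

\begin{theorem}\label{thm:A1}
On an extension of the probability space, there is a process $Z'$ with the law of
$Z$ such that $\|Z'-Z\|_\infty\le2$ on an overwhelming event and
$\E\|A_1\|_\infty\le\Lambda$.
\end{theorem}

The second term compares two conditionally Gaussian fields. This is where the
equality of variances noted in the introduction is used.

\begin{theorem}\label{thm:A2}
On an extension of the probability space, there are independent Brownian motions
$(W_x)$, independent of $Z$, such that $\E\|A_2\|_\infty\le\Lambda$.
\end{theorem}

Gluing the three couplings, we obtain
\begin{equation}\label{eq:glue}
 \E\|\Phi'-\cL\|_\infty\le\Lambda .
\end{equation}
It remains to restart both processes from a common point. This gives the main
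result.

\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. For every $n\ge3$, one can
construct a simple random walk $S$ and a standard Brownian motion $B$, both
starting from $0$, and random times $0\le\lambda_0\le\dots\le\lambda_n$, such that
\begin{gather*}
 \E\max_{k\le n}\Bigl(|S_k-B_{\lambda_k}|
 +\max_{x\in\ZZ}|U(x,k)-L(x,\lambda_k)|\Bigr)\le C(\ln n)^C,\\
 \E\max_{k\le n}|\lambda_k-k|\le C\sqrt n\,(\ln n)^C .
\end{gather*}
\end{theorem}

Since $|2V(x,k)-U(x,k)-U(x-1,k)|\le1$, the same coupling approximates the numbers
of visits, and therefore all the additive functionals at once. The barrier
$n^{1/4}$ for $V$ is only the cost of omitting an average over two levels.

\begin{corollary}\label{cor:add}
With the supremum taken over all $f:\ZZ\to\mathbf R$ such that
$\sum_x|f(x)|\le1$,
\[
 \E\max_{k\le n}\,\sup_f\Bigl|\sum_{i<k}f(S_i)
 -\sum_xf(x)\,\frac{L(x-1,\lambda_k)+L(x,\lambda_k)}2\Bigr|\le C(\ln n)^C .
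\]
\end{corollary}

As an application, we return to the Wasserstein-1 distance. For an integer
$m\ge3$, stop $S$ and $B$ when they leave $(-m,m)$, and set
\[
 \mathcal S^m(t)=\tfrac1m\bigl(S_k,(U(x,k))_{|x|\le m}\bigr)_{k=\lfloor m^2t\rfloor},
 \qquad
 \mathcal B^m(t)=\tfrac1m\bigl(B_{m^2t},(L(x,m^2t))_{|x|\le m}\bigr).
\]
By scaling, $\mathcal B^m$ is a Brownian motion stopped at $\pm1$, together with
its local times at the points $x/m$. On eventually constant c\`adl\`ag paths, we
use the Skorokhod metric
\[
 d(z,z')=\inf_\lambda\ \sup_{t\ge0}
 \bigl(|\lambda(t)-t|+\|z(t)-z'(\lambda(t))\|_\infty\bigr),
\]
where $\lambda$ runs over the increasing homeomorphisms of $[0,\infty)$.

\begin{corollary}\label{cor:w1}
For this metric,
\[
 \frac1{2m}\le\KR(\mathcal S^m,\mathcal B^m)\le\frac{C(\ln m)^C}{m}.
\]
\end{corollary}

The time scale is $n=m^2$, so the rate is $n^{-1/2}$ up to logarithms.

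\section{Proofs}\label{sec:proofs}

For $v:\ZZ\to\mathbf R$, let
\[
 \|v\|_h^2=h^{-1}\sum_xv(x)^2+h\sum_x(v(x)-v(x-1))^2 .
\]
Let $\iota v$ be the vector formed by the $h^{-1/2}v(x)$ and the
$h^{1/2}(v(x)-v(x-1))$ which involve only sites in $[-N,N]$. Averaging over about
$h$ neighbouring sites shows that $|v(x)|\le C\|\iota v\|\le C\|v\|_h$ for
$|x|\le N$.

Let $\chi(t)$ be the indicator vector of the dyadic subintervals of $[0,N)$, of
length at least $1$, which contain $t$. We set
\[
 \ba_i(z)=\iota a_i(\cdot\,;z)\otimes\chi(t_i),\qquad
 \bG(z)=\sum_i\ba_i(z)\ba_i(z)^* .
\]
The matrix with columns $\ba_i(z)$ is $\bA(z)$, and $\bG_I$ is the part of $\bG$
with $t_i\in I$. Since $[0,t)$ is a union of at most $J$ dyadic intervals, we have
the following property.
\begin{itemize}
\item[(P3)] For $|x|\le N$, the sum $\sum_{t_i<t}y_i\,a_i(x;z)$ is the image of
$\sum_iy_i\ba_i(z)$ by a fixed linear form of norm at most $\Lambda$.
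\end{itemize}
Finally, let $\delta_s=\min(1,(uT)^{-1/2})$. Then
\begin{equation}\label{eq:delta}
 h\delta_s\ge1,\qquad \int_0^{s_*}h^2\delta_s^2\dif s\le\Lambda .
\end{equation}
We say that $s$ is \emph{regular} if $uT\ge\ln^3N$. In this case $T\ge K$;
otherwise $\delta_s\ge1/\Lambda$.

\subsection{The martingale coefficients}
Let $a_i^t$ be defined as $a_i$, with $\Phi(x,t)$ in place of $\Phi(x,N)$. By
locality, $a_i^t=a_i\car_{\{t_i<t\}}$ unless $|t_i-t|\le Ch^2$. Moreover,
$a_i(x;z)$ depends only on $z$ within distance $Ch^2$ of $t_i$.

\begin{lemma}\label{lem:col}
Let $X'$ be any process with the law of $X$, and let $z$ be $X_s+1$ or $X'_s$.
For each cell $c$,
\[
 \sum_{i\in c}\|a_i(X_s)\|_h^2\lesssim h^2,\qquad
 \car_{\{\|z-X_s\|_\infty\le1\}}\sum_{i\in c}\|a_i(z)-a_i(X_s)\|_h^2\lesssim1 .
\]
The part of $a_i(X_s)$ carried by the sites $|x-Z(t_i)|>\Lambda h$ is negligible.
The same statements hold for $a_i^t$. Moreover,
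\begin{equation}\label{eq:size}
 \|\bG_I(X_s)\|\lesssim hH\qquad\text{if }H\ge h\text{ and }|I|\le CH^2 .
\end{equation}
\end{lemma}
\begin{proof}
Only the sum $F(x)$ of the $\phi_t(x)$ with $t$ within $Ch^2$ of $c$ matters. By
Lemma~\ref{lem:walk} and (P1), $\E_sF(x)^2\lesssim h^2$, and the sum of these
quantities over $|x-X_s(t_i)|>\Lambda h$ is negligible. If $T<K$, then
$h\le\Lambda$, and the first claims follow from \eqref{eq:bessel}. If $T\ge K$,
the cell has at most $C$ indices. By \eqref{eq:cm}, the derivatives of $a_i(x)$ of
order $k\le2$, within distance $2$ of $X_s$, are $\lesssim h^{1-k}$, with the same
localization in $x$. A difference in $x$ is a translation of the path by $1$, so
the first claims follow again.

The matrix $\bG_c$ has norm $\lesssim h^2$. Up to a negligible term, it acts only
on the sites within $\Lambda h$ of the path during $c$. By Lemma~\ref{lem:walk},
each site is concerned by $\lesssim H/h$ cells of $I$. This gives
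\eqref{eq:size}.
\end{proof}

The matrix $\bG$ is very degenerate, and bounds in norm will not suffice. We need
to dominate the derivatives of $\ba_i$ by $\bG$ in every direction.

\begin{lemma}\label{lem:dom}
Let $s$ be regular. There are nonnegative matrices $\hg_i(z)$, depending on $z$
within $Ch^2$ of $t_i$, with the following properties.

\textup{(a)} Let $k\le2$, and let $\eta,\eta_1,\dots,\eta_k$ be affine between the
knots and bounded by $1$. For every $z$, the vector
$w=\nabla^k\ba_i(z+\eta)[\eta_1,\dots,\eta_k]$ satisfies
$ww^*\le\Lambda\delta_s^{2k}\hg_i(z)$.

\textup{(b)} $\|\hg_i(X_s)\|\lesssim h^2$.

\textup{(c)} $\hG(X_s):=\sum_i\hg_i(X_s)\lesssim\bG(X_s)+h^2$.
\end{lemma}
\begin{proof}
Put $\sigma^2=uT/60$ and $\kappa=1/\ln^2N$. For a vector $v$, regard
$f=\langle v,\ba_i\rangle$ as a function of the at most $C$ knot values on which
it depends. Define $\hg_i$ by
\[
 v^*\hg_i(z)v=\sum_{l\ge0}\frac{(\kappa\sigma^2)^l}{l!}\,\|\nabla^lf(z)\|^2,
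\]
with Hilbert--Schmidt norms. Split the knot noise of (P1) into two halves. Then
$f(z)=\E\tilde f(z+\sigma_1\gamma)$, where $\sigma_1^2=T/60$, $\gamma$ is a
standard Gaussian vector, and $\tilde f=\langle v,\tilde\ba_i\rangle$ is defined
with the other half. The proof of Lemma~\ref{lem:col} applies to
$\tilde\ba_i(X_s+\sigma_1\gamma)$. The Hermite expansion gives
\[
 \sum_l\frac{\sigma_1^{2l}}{l!}\|\nabla^lf(z)\|^2=\E\tilde f(z+\sigma_1\gamma)^2 ,
\]
and (b) follows. Taylor's series and the Cauchy--Schwarz inequality give
\[
 \langle v,w\rangle^2\le C\,v^*\hg_i(z)v\,
 \sum_{l\ge0}\frac{C^l(k+l)!}{l!^2\,(\kappa\sigma^2)^{k+l}} .
\]
Since $\kappa\sigma^2\ge(\ln N)/60$, the last sum is at most
$C(\kappa\sigma^2)^{-k}\le\Lambda\delta_s^{2k}$. This proves (a).

Let $\E^*$ be the expectation over the current first family alone, which is a
knot noise of variance $\sigma^2$. Let $f_n$ be the component of $f(X_s)$ in the
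$n$-th chaos of this noise. Since $\sigma\le\sigma_1$, Mehler's formula gives
$\E^*f_n^2\le2^{-n}N^C\|v\|^2$. Furthermore,
\[
 \E^*[v^*\hg_i(X_s)v]=\sum_n(1+\kappa)^n\,\E^*f_n^2 .
\]
The terms with $n>1/\kappa$ have a negligible sum. Hence
$\E^*\hg_i\lesssim\E^*\ba_i\ba_i^*$. Under $\E^*$, the matrices $\hg_i$ have a
bounded range of dependence, and so do the $\ba_i\ba_i^*$. Two applications of
Lemma~\ref{lem:matrix}(a) yield
\[
 \hG\lesssim\E^*\hG+h^2\lesssim\E^*\bG+h^2\lesssim\bG+h^2 . \qedhere
\]
\end{proof}

\subsection{The coupling}
Let $\omega$ be a power of $\ln N$, to be chosen later, and let $\mu=\omega h$. In
Lemmas~\ref{lem:geo} and~\ref{lem:stab}, the implied factors do not depend on
$\omega$. Consider the block matrices
\begin{align*}
 \sA&=\bigl[\ \tfrac12(\bA(X_s)+\bA(X_s+1)),\ \ \tfrac12(\bA(X_s)-\bA(X_s+1)),\ \ \mu\,\mathrm{Id}\ \bigr],\\
 \sA'&=\bigl[\ \bA(X'_s),\ \ 0,\ \ \mu\,\mathrm{Id}\ \bigr].
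\end{align*}
The cross terms cancel in $\sA\sA^*$, so that
\begin{equation}\label{eq:Q}
 Q:=\sA\sA^*=\tfrac12\bG(X_s)+\tfrac12\bG(X_s+1)+\mu^2,\qquad
 Q':=\sA'\sA'^*=\bG(X'_s)+\mu^2 .
\end{equation}
Thus $Q'-Q$ only involves the same function $\bG$ at three nearby paths. Put
$O=Q^{-1/2}\sA$ and $P=O^*O$, and define $O',P'$ likewise. Then $OO^*=1$, and $P$
is an orthogonal projection.

During each level, let $\mathsf w$ and $\mathsf v$ be new independent Brownian
motions of the dimension of $\ba_i$, and let
$\mathsf b=(\beta,\tilde\beta,\mathsf w)$. We define
$\mathsf b'=(\beta',\tilde\beta',\mathsf w')$ and $X'$ by $X'_0=X_0$ and
\[
 \dif\mathsf b'=O'^*O\dif\mathsf b
 +(1-P')\bigl((1-P)\dif\mathsf b+O^*\dif\mathsf v\bigr),\qquad
 \dif X'=\sum_i\psi_i\dif\beta'_i .
\]
The coefficients are bounded and smooth in $(X,X')$, so there is a unique strong
solution. The differential $(1-P)\dif\mathsf b+O^*\dif\mathsf v$ has identity
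covariance and is orthogonal to $O\dif\mathsf b$. By L\'evy's characterization,
$\mathsf b'$ is a standard Brownian motion in the joint filtration. Hence $X'$ has
the law of $X$. We obtain $Z'$ by adding to $X'_{s_*}$ an independent copy of the
last remainder. We have
\begin{equation}\label{eq:match}
 \sA'\dif\mathsf b'-\sA\dif\mathsf b=(Q'^{1/2}-Q^{1/2})\,O\dif\mathsf b .
\end{equation}
Furthermore, $\dif\mathsf b'-\dif\mathsf b=\Theta_s(\dif\mathsf b,\dif\mathsf v)$,
where
\begin{equation}\label{eq:theta}
 \Theta_s=\bigl[\ (O'-O)^*O-O'^*(O'-O)(1-P),\ \ (1-P')(O-O')^*\ \bigr].
\end{equation}

\begin{lemma}\label{lem:geo}
If $\omega$ is a large enough power of $\ln N$, then
$\sup_s\|X'_s-X_s\|_\infty\le1$ on an overwhelming event. Moreover,
$\|\Theta_s\|\lesssim\delta_s$ for each $s$.
\end{lemma}
\begin{proof}
Fix $s$ and work on the event $\|X'_s-X_s\|_\infty\le1$. Denote by $O_i$ the column
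of $O$ which corresponds to $\beta_i$. We claim that
\begin{equation}\label{eq:cols}
 \|O'-O\|\lesssim\delta_s,\qquad \|O_i\|+\|O'_i\|\lesssim1/\omega,\qquad
 \|O'_i-O_i\|\lesssim\delta_s/\omega .
\end{equation}
The second bound follows from Lemma~\ref{lem:col} and $Q,Q'\ge\mu^2$. The other two
are then immediate when $\delta_s\ge1/\Lambda$.

Let $s$ be regular. Lemma~\ref{lem:dom} gives
$(\sA'-\sA)(\sA'-\sA)^*\lesssim\delta_s^2Q$, that is,
\[
 \alpha:=\|Q^{-1/2}(\sA'-\sA)\|\lesssim\delta_s .
\]
If $\alpha>1/8$, we are in the previous case. Otherwise $\pm(Q'-Q)\le3\alpha Q$.
Write
\[
 O'-O=Q'^{-1/2}(\sA'-\sA)+(Q'^{-1/2}Q^{1/2}-1)\,O .
\]
By Lemma~\ref{lem:sqrt}(a), this has norm $\lesssim\delta_s$. By
Lemma~\ref{lem:col}, its $i$-th column has norm
$\lesssim1/\mu+\delta_s/\omega\le2\delta_s/\omega$. This proves \eqref{eq:cols}.

By \eqref{eq:theta}, $\|\Theta_s\|\lesssim\delta_s$, and the row of $\Theta_s$
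which corresponds to $\beta_i$ has norm at most
\[
 C\bigl(\|O'_i-O_i\|+\|O'_i\|\,\|O'-O\|\bigr)\lesssim\delta_s/\omega .
\]
Stop the processes when $\|X'-X\|_\infty$ reaches $1$. At a given point $t$, at
most $C$ of the $\psi_i(t)$ are nonzero, and they are bounded by $Ch$. By
\eqref{eq:delta}, the stopped martingale $X'_s(t)-X_s(t)$ has bracket
$\lesssim\omega^{-2}$. The exponential inequality and a union bound over the
knots of the finest grid show that its supremum is $\lesssim1/\omega$. For large
$\omega$, the stopping therefore does not occur on an overwhelming event.
\end{proof}

It remains to bound the right side of \eqref{eq:match}. The fluctuations of $Q$
are of order $hQ^{1/2}$, which would give an error of order $h$. We show that the
difference $Q'-Q$ is smaller by a factor $\delta_s$.

\begin{lemma}\label{lem:stab}
For each $s$, and simultaneously for all $\nu\ge\mu$,
\[
 \pm(Q'-Q)\lesssim\frac{h\delta_s}{\nu}\,(Q+Q'+\nu^2).
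\]
\end{lemma}
\begin{proof}
The matrices $\bG,Q,Q'$ and the number $h$ refer to the fixed time $s$. If $s<1$,
there are at most $C$ indices, and Lemma~\ref{lem:col} gives
$\|Q'-Q\|\lesssim h$, which suffices. Let $s\ge1$. For $s'\le s$, put $H=h(s')$,
$\rho=\min(1,s-s')$ and
\[
 \cG_{s'}(z)=\E\,\bG(z+X_s-X_{s'}),\qquad
 \Gamma_i(z)=\nabla\cG_{s'}(z)[\psi_i],
\]
where $i$ runs over the level of $s'$. By \eqref{eq:Q}, the martingale
\[
 M_{s'}=\cG_{s'}(X'_{s'})-\tfrac12\cG_{s'}(X_{s'})-\tfrac12\cG_{s'}(X_{s'}+1)
\]
ends at $M_s=Q'-Q$. By \eqref{eq:cm}, (P2) and \eqref{eq:size}, we have
$\|M_0\|\lesssim N^{-1/2}\cdot hN^{1/2}=h$. We shall prove that
\begin{equation}\label{eq:bracket}
 [M]_s\lesssim h^2\delta_s^2\,(Q+Q').
\end{equation}
The lemma then follows from Lemma~\ref{lem:matrix}(b), applied with
$\theta=1/(h\delta_s\nu)$ for $\nu=\mu,2\mu,4\mu,\dots$ up to $N^C$. For larger
$\nu$ it is trivial.

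Omit the index $s'$ from the paths. By Lemma~\ref{lem:geo},
\begin{equation}\label{eq:rate}
 \frac{\dif[M]}{\dif s'}\lesssim\delta_{s'}^2\sum_i\Gamma_i(X')^2
 +\sum_{z\in\{X+1,X'\}}\sum_i\bigl(\Gamma_i(z)-\Gamma_i(X)\bigr)^2 .
\end{equation}
The indices $i$ of one cell at time $s'$ affect only a matrix $\bG_I$ with
$|I|\le CH^2$, and these intervals $I$ have bounded overlap. By \eqref{eq:size},
$\bG_I^2\lesssim hH\,\bG_I$. Apply \eqref{eq:bessel} to $\bG_Iv$, for a fixed
vector $v$, with the noise of (P2). For each of the paths $z=X,X+1,X'$, we get
\[
 \sum_i\Gamma_i(z)^2\lesssim\rho^{-1}hH\,\cG_{s'}(z).
\]
If $T(s')\ge K$ and $\rho H^2\ge1$, then \eqref{eq:cm} with $k=2$ bounds the second
sum in \eqref{eq:rate} by
\[
 \Lambda\,\rho^{-2}H^{-2}\cdot hH\,\cG_{s'}(X).
\]
Next, given the past at time $s'$, the contributions to $\bG$ of the cells of
length $H^2$ have a bounded range of dependence. Lemma~\ref{lem:matrix}(a) and
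\eqref{eq:size} give, for each of the three paths,
\[
 \cG_{s'}(z_{s'})\lesssim\bG(z_s)+hH\le C\,\frac Hh\,(Q+Q').
\]
Altogether, in all cases,
\begin{equation}\label{eq:rate2}
 \frac{\dif[M]}{\dif s'}\lesssim\frac{H^2}\rho
 \Bigl(\delta_{s'}^2+\min\bigl(1,\rho^{-1}H^{-2}\bigr)\Bigr)(Q+Q').
\end{equation}
By \eqref{eq:delta}, the times $s'\le s-1$ contribute $\lesssim Q+Q'$. For the
other times, $H\le2h$, and we distinguish two cases.

Suppose that $s$ is not regular. Then \eqref{eq:rate2} is
$\lesssim\rho^{-1}h^2(Q+Q')$. We use this for $\rho\ge N^{-C}$. For smaller $\rho$,
we use that $\nabla\bG$ is bounded by a fixed power of $N$. The total is
$\lesssim h^2(Q+Q')$, which proves \eqref{eq:bracket} since
$\delta_s\ge1/\Lambda$.

Suppose that $s$ is regular, so that $h^2\delta_s^2=1/u$. If $s'$ is in an earlier
level, then $\rho\ge u$, and the integral of \eqref{eq:rate2} over these times is
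$\lesssim u^{-1}(Q+Q')$. If $s'$ is in the level of $s$, we differentiate $\bG$
inside the expectation and use Lemma~\ref{lem:dom}(a). Let $Y_i$ be the sum of
the $\E_{s'}\hg_l(X_s)$ over $|t_l-t_i|\le Ch^2$. For $z=X+1$ or $X'$,
\[
 \pm\Gamma_i(z)\lesssim h\delta_sY_i,\qquad
 \pm\bigl(\Gamma_i(z)-\Gamma_i(X)\bigr)\lesssim h\delta_s^2Y_i .
\]
Now $\pm\Gamma\le Y$ implies $\Gamma^2\le\|Y\|Y$. We have $\|Y_i\|\lesssim h^2$,
and Lemmas~\ref{lem:matrix}(a) and~\ref{lem:dom}(c) give
$\sum_iY_i\lesssim\hG(X_s)+h^2\lesssim Q$. So \eqref{eq:rate} is
$\lesssim h^4\delta_s^2(\delta_{s'}^2+\delta_s^2)\,Q$. These times form an interval
of length $u$, and $u\delta_s^2=h^{-2}$. By \eqref{eq:delta}, they contribute
$\lesssim h^2\delta_s^2Q$. This proves \eqref{eq:bracket}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A1}]
Fix $\omega$ so large that Lemma~\ref{lem:geo} applies and that the factor
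$\Lambda h\delta_s$ in Lemma~\ref{lem:stab} is at most $\mu/10$. The bound on
$Z'-Z$ follows from Lemma~\ref{lem:geo}. By Lemma~\ref{lem:sqrt}(b),
$\|Q'^{1/2}-Q^{1/2}\|\lesssim h\delta_s$. Also
$\mu\|\Theta_s\|\lesssim h\delta_s$. Subtract $\mu(\dif\mathsf w'-\dif\mathsf w)$
from \eqref{eq:match} and use (P3). We find that, for $|x|\le N$, the martingale
\[
 \int\sum_{t_i<t}\Bigl(a_i(x;X')\dif\beta'_i
 -\frac{a_i(x;X)+a_i(x-1;X)}2\dif\beta_i-m_i(x)\dif\tilde\beta_i\Bigr)
\]
has bracket $\lesssim\int h^2\delta_s^2\dif s\lesssim1$.

In its first two terms, replace $a_i\car_{\{t_i<t\}}$ by $a_i^t$. This only
concerns $C$ cells at each time $s$. By Lemmas~\ref{lem:col} and~\ref{lem:geo},
the correction is a martingale whose bracket has density
$\lesssim1+h^2\delta_s^2$. The corrected martingale therefore has bracket
$\lesssim1$. Its final value is
\[
 \E_{s_*}\bigl[\Phi'(x,t)-\tfrac12\Phi(x,t)-\tfrac12\Phi(x-1,t)\bigr]
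 -\tilde D(x,t)-\tfrac12\E_0\bigl[\Phi(x,t)-\Phi(x-1,t)\bigr],
\]
where we condition in the joint filtration. The last term is $\lesssim1$, by
\eqref{eq:cm} and Lemma~\ref{lem:walk}. We conclude with the exponential
inequality, a union bound over $(x,t)$, Lemma~\ref{lem:last} and \eqref{eq:alg}.
\end{proof}

\subsection{Identification of the noise}
Given $Z$, $X_0$ and the $\beta_i$, the field $\tilde D$ is centered Gaussian. Its
covariance is $\sum_j\Sigma_j(x,y;[0,t\wedge t'))$, where
\[
 \Sigma_j(x,y;I)=\int_{J-j}^{J-j+1}\sum_{t_i\in I}m_i(x)m_i(y)\dif s .
\]
We first prove a law of large numbers for each $\Sigma_j$, and then identify the
sum of the limits.

Fix $j$, and let $j'$ be such that $h^2=2^{j'}$. At the beginning of level $j'$,
the values of $X$ at the points $ch^2$ have covariance
$N+h^2\min(c,c')-\frac{h^2}{15}\car_{\{c=c'\}}$. We may therefore write them as
$Y_c-\alpha hg_c$, where
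\[
 \alpha(1-\alpha)=1/15,\qquad Y_c=Y_{c-1}+hg_c .
\]
Here the $g_c$ are independent standard Gaussian variables, and $Y_{-1}$ is an
independent Gaussian variable of variance at least $N/C$. Let $\epsilon_c$ consist
of $g_c$ and of all the noise of the levels at most $j'$ attached to the cell $c$.

Call a cell \emph{interior} if it is at distance at least $Ch^2$ from $0$ and $N$.
For these cells, $\Sigma_j(x,x-r;c)$ and $\cV(x,c)$ are of the form
\begin{equation}\label{eq:local}
 F(Y_c-x;\epsilon_{c-C},\dots,\epsilon_{c+C}),
\end{equation}
where $F$ does not depend on $c$ or $x$, and the $\epsilon_c$ involved are
independent and identically distributed. The \emph{mass} of $F$ is
$\int\E F(y;\epsilon)\dif y$. Since $Y_{-1}$ is nearly uniform modulo $1$, the mass
is, up to a negligible term, the sum over $x$ of the means of \eqref{eq:local}. In
particular, $\cV(x,c)$ has a mass of order $h^2$.

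Let $k_j(r)$ be the ratio of the masses of $\Sigma_j(x,x-r;c)$ and $\cV(x,c)$. We
take $k_j=0$ if there is no interior cell. By Lemma~\ref{lem:col},
$\sum_{i\in c}\|m_i\|_h^2\lesssim1$. Hence $\|k_j\|_h\lesssim1/h$, and $k_j(r)$ is
negligible for $|r|>\Lambda h$. Set
\[
 z_j(x,y;I)=\Sigma_j(x,y;I)-k_j(x-y)\,\cV(x,I).
\]

\begin{lemma}\label{lem:lln}
Uniformly in $j$, in $|x|,|y|\le N$ and in the interval $I$,
\begin{align}
 |z_j(x,y;I)|&\lesssim\bigl(1+\cV(x,I)/h\bigr)^{1/2},\label{eq:lln}\\
 \sum_{t\in I}\bigl\|z_j(x,\cdot\,;[t,t+1))\bigr\|_h&\lesssim1+\cV(x,I)/h .\label{eq:bv}
\end{align}
Moreover, $z_j(x,y;I)$ is negligible if $|x-y|>\Lambda h$.
\end{lemma}
\begin{proof}
Each cell contributes $\lesssim1$ to the left side of \eqref{eq:bv}, and a
negligible amount unless $Z$ comes within $\Lambda h$ of $x$ during the cell. So
\eqref{eq:bv} follows from \eqref{eq:count}. The last claim follows from the
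localization of the $m_i$.

For \eqref{eq:lln}, we may discard the cells which are not interior or not
contained in $I$. Then $F_c=z_j(x,y;c)$ is of the form \eqref{eq:local}, with zero
mass. After a truncation and a negligible correction, we may assume that
$|F|\le\Lambda$, that $F$ vanishes for $|Y_c-x|>\Lambda h$, and that its mass is
still zero.

Use the filtration of $Y_{-1}$ and the $\epsilon_c$. The conditional mean of $F_c$
at index $c-C-1$ is $f(Y_{c-C-1}-x)$. The function $f$ is bounded by $\Lambda$, has
zero integral, and is negligible outside $[-\Lambda h,\Lambda h]$. At the
preceding index, the conditional mean is given by $p*f$, where $p$ is the
$\mathcal N(0,h^2)$ density. The difference between $F_c$ and this last
conditional mean is a sum of $2C+2$ martingale differences.

We now solve $p*\Psi-\Psi=p*f$. After scaling to $h=1$, a solution is given by
\[
 \Psi'=w*\int_{-\infty}^{\,\cdot}f,\qquad
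 \hat w(\theta)=\frac{\theta^2}{e^{\theta^2/2}-1}.
\]
The function $\hat w$ is analytic and rapidly decreasing in a strip, so $w$ decays
exponentially. Hence $\Psi$ can be taken bounded by $\Lambda$, and $\Psi'$ is
negligible outside $[-\Lambda h,\Lambda h]$. The sum of the $p*f(Y_c-x)$ is thus a
martingale plus a term bounded by $\Lambda$.

All the martingale differences obtained are bounded by $\Lambda$. They are
negligible unless the preceding value of $Y$ is within $\Lambda h$ of $x$. The
exponential inequality bounds their sum by $\Lambda(1+n_h(x,I))^{1/2}$, and
\eqref{eq:count} concludes.
\end{proof}

\begin{lemma}\label{lem:sum}
For every integer $r$, $\ |\sum_jk_j(r)-\car_{\{r=0\}}|\le\Lambda N^{-1/2}$.
\end{lemma}
\begin{proof}
Let $D(x)=\frac12(\Phi(x,N)-\Phi(x-1,N))$ and $\bar N=\sum_x\E\cV(x,N)$, which is
of order $N$. We compute $\sum_x\E[D(x)D(x-r)]$ in two ways.

First, use the It\^o isometry in $s$. By \eqref{eq:cm}, $\E_0D$ is $\lesssim1$, and
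it is negligible outside $\Lambda\sqrt N$ sites. So the initial term contributes at
most $\Lambda\sqrt N$. The final remainder is controlled by Lemma~\ref{lem:last}.
The level $j$ contributes $\bar Nk_j(r)$, up to $\Lambda h$ for the cells which are
not interior. The total is $\bar N\sum_jk_j(r)+O(\Lambda\sqrt N)$.

Second, use \eqref{eq:alg} to write $D=\bar D+b$, where $b$ is the boundary term.
The steps are independent of their durations, so
$\E[\bar D(x)\bar D(y)]=\car_{\{x=y\}}\E\cV(x,N)$ up to a negligible term. We have
$\sum_xb(x)^2\lesssim\sqrt N$. The sum $\sum_x\bar D(x\pm r)b(x)$ is an average of
sums of $\bar D$ over intervals of sites. For a fixed interval, such a sum is a
martingale with $\lesssim N$ bounded jumps. By a union bound, all these sums are
$\lesssim\sqrt N$. The total is $\bar N\car_{\{r=0\}}+O(\Lambda\sqrt N)$.
\end{proof}

The comparison of the two Gaussian fields uses the interpolation of Stein's
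method.

\begin{lemma}\label{lem:gauss}
Let $G_0,G_1$ be centered Gaussian vectors in $\mathbf R^d$, equipped with the
maximum norm. Suppose that the difference of their covariances is $R+R'$, and
that the rows of $R$ and the columns of $R'$ have norm at most $\varepsilon$ in the
Cameron--Martin space of $G_0$. Then
$\KR(G_0,G_1)\le C\varepsilon\sqrt{\ln(2d)}$.
\end{lemma}
\begin{proof}
Take $G_0,G_1$ independent and $G_v=\sqrt{1-v}\,G_0+\sqrt v\,G_1$. For a smooth
$1$-Lipschitz function $f$ with bounded derivatives,
\[
 \frac{\dif}{\dif v}\E f(G_v)=\frac12\sum_{p,q}(R+R')_{pq}\,\E\,\partial_{pq}f(G_v).
\]
Let $\eta_p$ be the Wiener integral, with respect to $G_0$, of the sum of the
$p$-th row of $R$ and the $p$-th column of $R'$. By integration by parts, the right
side equals $\frac12(1-v)^{-1/2}\,\E\sum_p\eta_p\,\partial_pf(G_v)$. Since
$\sum_p|\partial_pf|\le1$, it is at most
$\frac12(1-v)^{-1/2}\,\E\max_p|\eta_p|$. Integrate over $v$.
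\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A2}]
Condition on $Z$, $X_0$ and the $\beta_i$, on the overwhelming event where the
previous estimates hold. We add to both fields an independent noise
\[
 \mathcal A(y,t)=\sum_j\sum_{I\ni t}\gamma_{j,I}(y).
\]
Here $I$ runs over the dyadic intervals used in $\chi$. The $\gamma_{j,I}$ are
independent Gaussian vectors whose Cameron--Martin norm is $\|\iota v\|$ at level
$j$. Each has pointwise variance at most $C$, so
$\E\|\mathcal A\|_\infty\le\Lambda$. Let $G_0=W_x(\cV(x,t))+\mathcal A$. Its
Cameron--Martin norm has the following properties.
\begin{itemize}
\item[(i)] A function $g(x,t)$ with $g(x,0)=0$ has squared norm at most
$\sum_{x,t}(g(x,t+1)-g(x,t))^2/\cV(x,[t,t+1))$. In particular, the ramp
$R_{x,I}(t)=\cV(x,I\cap[0,t))/\cV(x,I)$, placed at the site $x$, contributes
$1/\cV(x,I)$ to this sum.
\item[(ii)] The function $v(y)\car_{\{t>t''\}}$ has norm at most $\Lambda\|v\|_h$,
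for the value of $h$ at any level.
\end{itemize}
Call a kernel in $((x,t),(y,t'))$ \emph{admissible} if all its rows, or all its
columns, have norm at most $\Lambda$. By Lemma~\ref{lem:gauss}, it suffices to
write the difference of the covariances as a sum of $\Lambda$ admissible kernels.
This difference is
\[
 \sum_jz_j\bigl(x,y;[0,t\wedge t')\bigr)
 +\Bigl(\sum_jk_j(x-y)-\car_{\{x=y\}}\Bigr)\cV(x,t\wedge t').
\]
The last kernel is admissible as a function of $(x,t)$, by (i),
Lemma~\ref{lem:sum} and $\sum_x\cV(x,N)\le KN$.

Fix $j$. Negligible entries are admissible by (ii), so we may assume that
$|x-y|\le\Lambda h$. By \eqref{eq:holder}, there is an $\ell\ge h^{}K$, with
$\ell\le\Lambda h$, such that $\cV(y,I)\ge\cV(x,I)/2$ whenever $\cV(x,I)\ge\ell$.
For each $x$, cut the time axis into consecutive blocks on which $\cV(x,\cdot)$
increases by an amount in $[\ell,\ell+K]$, followed by one incomplete block. Put
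$z(t)=z_j(x,y;[0,t))$. Let $\bar z$ agree with $z$ at the ends of the complete
blocks, be affine in $\cV(x,t)$ on each of them, and be constant on the incomplete
block.

Let $I_0$ be the union of the complete blocks. Split it repeatedly into two nearly
equal groups of blocks. This gives at most $\Lambda$ generations of intervals $I$
and an expansion
\[
 \bar z=z_j(x,y;I_0)\,R_{x,I_0}+\sum_I\tau_I .
\]
The tent $\tau_I$ vanishes outside $I$ and is affine in $\cV(x,t)$ on each half of
$I$. By \eqref{eq:lln}, its height is at most $\Lambda(\cV(x,I)/h)^{1/2}$. Write
\[
 \tau_I(t\wedge t')=\bigl[\tau_I(t\wedge t')-\tau_I(t)R_{y,I}(t')\bigr]
 +\tau_I(t)R_{y,I}(t').
\]
The bracket vanishes unless $t'\in I$. As a function of $t$ at the site $x$, it
contributes at most $\Lambda/h$ to the sum in (i). For fixed $(y,t')$, there are at
most $\Lambda h$ sites $x$, and one interval per generation for each of them. So
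the brackets of each generation form an admissible kernel. The same argument
applies to the term with $R_{x,I_0}(t\wedge t')$. The product
$\tau_I(t)R_{y,I}(t')$ vanishes unless $t\in I$. As a function of $t'$ at the site
$y$, it contributes at most $\Lambda/h$, because $\cV(y,I)\ge\cV(x,I)/2$. So these
products are admissible as functions of $(y,t')$.

It remains to treat $z-\bar z$. Let $\tau$ be its restriction to a complete block
$I$. Then $|\tau|\le\Lambda$, and we write
\[
 \tau(t\wedge t')=\bigl[\tau(t\wedge t')-R_{x,I}(t)\tau(t')\bigr]+R_{x,I}(t)\tau(t').
\]
The last terms are admissible as functions of $(x,t)$, as above. The bracket
vanishes unless $t\in I$. The blocks do not depend on $y$. Hence, by
\eqref{eq:bv}, for fixed $(x,t)$ the bracket is a sum of functions
$v(y)\car_{\{t'>t''\}}$ with $\sum\|v\|_h\le\Lambda$. It is admissible by (ii). On
the incomplete block, the same argument applies directly to $\tau(t\wedge t')$.

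Thus the conditional laws of $\tilde D$ and $W_x(\cV(x,t))$ are at distance at most
$\Lambda$. Choose a conditional coupling which realizes this distance, use any
coupling on the exceptional event, and extend the $W_x$ to Brownian motions. Their
conditional law does not depend on the conditioning, so they are independent of
$Z$.
\end{proof}

\subsection{Restarting from the origin}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large. Take $N\in[n^3,2n^3)$ and the coupling
\eqref{eq:glue}. Extend $Z$ and $Z'$ beyond time $N$ as Brownian motions. Let
$\theta$ and $\theta'$ be the first times after $K$ at which they hit $n\ZZ$. On
an overwhelming event, these times are at most $N/2$.

Let $S$ be the embedded walk of $Z'$ after $\theta'$, translated to start from
$0$. By the strong Markov property, it is a simple random walk. The same holds for
the embedded walk of $Z$ after $\theta$, whose exponential variables are
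independent of $Z$. By \eqref{eq:hold}, we can construct a standard Brownian
motion $B$ which has this second walk as its embedded walk, with embedding times
$\tau_l$, and these exponential variables as its increments of local time.

Let $\theta_-$ be the first time after $K$ at which $Z$ is within $2$ of a point
$x_0\in n\ZZ$. Let $\Delta$ be the time that it then needs to visit both $x_0-2$
and $x_0+2$. We have
\begin{equation}\label{eq:miss}
 \PP(\Delta>r^2)\le C/r .
\end{equation}
On $\{\Delta>n\}$, set $\lambda_k=k$. There the error in the first estimate is
$\lesssim\sqrt n$, and this event has probability at most $C/\sqrt n$.

On $\{\Delta\le n\}$, let $l_k$ be the number of steps which $Z$ completes after
$\theta$ and no later than the instant at which $Z'$ completes the $k$-th step of
$S$. Set $\lambda_k=\tau_{l_k}$. Recall that $\|Z'-Z\|_\infty\le2$ on an
overwhelming event. Then $\theta$ and $\theta'$ both lie in
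$[\theta_-,\theta_-+\Delta]$, and both paths hit the same point $x_0$. The
displacements and the local times accumulated during this interval are
$\lesssim1+\sqrt\Delta$, by Lemma~\ref{lem:walk}. Rounding to integer times costs
$\lesssim1$. Therefore, for all $k\le n$ and $x\in\ZZ$,
\[
 |S_k-B_{\lambda_k}|+|U(x,k)-L(x,\lambda_k)|
 \lesssim1+\sqrt\Delta+\|\Phi'-\cL\|_\infty .
\]
The durations of the steps are independent, with mean $1$ and exponential tails,
for each of $Z$, $Z'$ and $B$. Hence $|\lambda_k-k|\le\Delta+\Lambda\sqrt n$ on an
overwhelming event. Finally, \eqref{eq:miss} gives
\[
 \E\bigl[\sqrt\Delta\,\car_{\{\Delta\le n\}}\bigr]\le C\ln n,\qquad
 \E\bigl[\Delta\,\car_{\{\Delta\le n\}}\bigr]\le C\sqrt n .
\]
Together with \eqref{eq:glue}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:w1}]
The largest distance from the first coordinate to $m^{-1}\ZZ$ is a $1$-Lipschitz
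functional. It equals $0$ at $\mathcal S^m$ and $1/(2m)$ at $\mathcal B^m$. This
gives the lower bound.

For the upper bound, use the previous coupling with $n=\lceil m^2\ln^2m\rceil$. On
an overwhelming event, $S$ and $B$ leave $(-m,m)$ before time $n/2$. Consider the
first time after $\theta_-$ at which $Z$ comes within $2$ of $x_0\pm m$. Let
$\Delta'$ be the time that it then needs to go $2$ units beyond that point. Then
$\Delta'$ also satisfies \eqref{eq:miss}.

Except on an event of probability $O(1/m)$, we have $\Delta,\Delta'\le m^2$, and
this approach occurs after $\theta_-+\Delta$. On the exceptional event,
$d(\mathcal S^m,\mathcal B^m)\lesssim1$. Outside it, the exits of $Z$ and $Z'$ both
occur in the window of length $\Delta'$. So stopping adds
$\lesssim1+\sqrt{\Delta'}$ to the error before scaling.

Take the homeomorphism which maps $0$ to $0$ and $k$ to $\lambda_k+k/n$ for
$1\le k\le n$, is affine in between, and has slope $1$ after $n$. The increments of
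$(\lambda_k)$ are $\lesssim1$, and $\lambda_1\lesssim1+\Delta$. After scaling, we get
\[
 d(\mathcal S^m,\mathcal B^m)\lesssim
 \frac{1+\sqrt\Delta+\sqrt{\Delta'}+\|\Phi'-\cL\|_\infty}m+\frac{\Delta+\sqrt n}{m^2}.
\]
Take expectations and use \eqref{eq:glue} and \eqref{eq:miss}.
\end{proof}

\end{document}
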